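\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amssymb}

\def\k{\Bbbk}\def\R{\mathbb{R}}\def\cm{\mathfrak{m}}\def\one{\mathbf{1}}
\def\sseteq{\subseteq}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}

\title[Large submodules in unipotent orbits]{Large submodules in unipotent orbits.\\ A short proof of the linearization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a unipotent group of Lie type acting on a filtered module $M$ over a local ring. A theorem of Belitskii and Kerner relates the inclusion $\{z\}+M_i\sseteq Gz$ to its linearization, $M_i\sseteq T_{(Gz,z)}$. We deduce this theorem from one operator identity and one induction. The corrections made in the induction have a convergent product, so the strong approximation theorem of Pfister and Popescu is not needed. Neither are the equations of $G$, the stabilizers of jets, or the Baker--Campbell--Hausdorff formula.

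For non-Noetherian rings, the passage from the orbit to the tangent space relies on a condition that is implicit in the original proof. We show by an example that this condition cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup}
Fix a field $\k$ of characteristic zero and a local $\k$-algebra $(R,\cm)$. Typical examples are $\k[\![x_1,\dots,x_p]\!]$, the convergent power series, the smooth germs $C^\infty(\R^p,0)$, and their quotients. Take an $R$-module filtered by submodules, $M=M_0\supset M_1\supset\cdots$, and a group $G$ of $\k$-linear automorphisms of $M$ that preserve the filtration.

\subsection{Determinacy and its linearization}
An element $z\in M$ is finitely determined if its orbit contains $\{z\}+M_i$ for some $i$. To verify this one has to solve the non-linear problem $gz=w$, $g\in G$, for each $w\in\{z\}+M_i$. For unipotent groups, Belitskii and Kerner \cite[Theorem 2.2]{BK16} reduced this problem to the linear condition $M_i\sseteq T_{(Gz,z)}$.

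Their proof, like the later one in \cite{BGK}, first solves $gz=w$ modulo each $M_q$. These approximate solutions need not converge in the group, and a formal solution is then obtained from the Pfister--Popescu theorem. We construct the formal solution directly. The tangent vectors that vanish modulo $\cm^n$ form a subspace of finite codimension, and therefore they suffice for all but finitely many of the successive corrections. Thus the corrections can be chosen to tend to the identity.

\subsection{Structure of the paper}
Section \ref{Sec.Results} states the theorem and compares the proof with the earlier ones. Section \ref{Sec.Groups} unwinds the definitions and gives the operator identity. Section \ref{Sec.Proof} proves the theorem. The only outside results used are the lemmas of Nakayama and of Artin--Rees, both for part 2 only. Section \ref{Sec.Example} contains the example, which is not needed for the proof.

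\section{The main result and remarks}\label{Sec.Results}

\subsection{Notations}
For $q\ge1$ put
\[
End^{(q)}=\{\xi\in End_\k(M)\mid \xi M_j\sseteq M_{j+q}\ \text{for all }j\},\qquad
GL^{(q)}=GL_\k(M)\cap(\one+End^{(q)}).
\]
The group $G$ is \emph{unipotent} if $G\sseteq GL^{(1)}$. We write $T=T_{(G,\one)}\sseteq End_\k(M)$ for its tangent space. By definition, the tangent space to the orbit is $T_{(Gz,z)}=Tz$.

\subsection{Assumptions}\label{Sec.Assumptions}

\subsubsection{The ring and the module}
We keep the conventions of \cite[\S2.2, \S5.1]{BK16}. The $\cm$-adic completion $\widehat R$ is Noetherian with residue field $\k$, that is, a quotient of some $\k[\![x_1,\dots,x_p]\!]$. The ring $R$ itself may be non-Noetherian. Every $M_j$ is finitely generated, and the filtration is essentially decreasing:
\begin{equation}\label{Eq.decreasing}
\text{for each $n$ one has $M_q\sseteq\cm^nM$ for $q\gg0$.}
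\end{equation}

\subsubsection{The group}
A unipotent group is \emph{of Lie type} \cite[\S3.6]{BK16} if for all $g\in G$, $\xi\in T$ and $q\ge1$
\begin{equation}\label{Eq.Lie}
\sum_{l=1}^q\frac{(\one-g)^l}{l}\in T+End^{(q)},\qquad\qquad
\sum_{l=0}^q\frac{\xi^l}{l!}\in G\cdot GL^{(q)}.
\end{equation}
In \cite{BK16} the group is also $\k$-polynomially-defined, i.e., cut out of $GL_\k(M)$ by polynomials in the matrix entries with respect to a Hamel basis, and $T$ is its Zariski tangent space. The same conditions are imposed there on the completion of $G$. We use only \eqref{Eq.Lie}, so $T$ may be any $\k$-subspace of $End_\k(M)$ that satisfies it.

\subsubsection{The relevant approximation property}\label{Sec.AP}
This hypothesis is formulated in \cite[\S5.3]{BK16} for subgroups of $GL_R(M)\rtimes Aut_\k(R)$. Thus, whenever it is assumed, every $g\in G$ is \emph{semilinear}: there is $\phi\in Aut_\k(R)$ with $g(au)=\phi(a)gu$ for all $a\in R$, $u\in M$. The hypothesis reads:
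\[
\text{\em if the equation $gz=w$ has a formal solution, then it has a solution $g\in G$.}
\]
As in \cite[\S6.1]{BK16}, ``formal'' refers to the $\cm$-adic completions. Explicitly, a formal solution is the limit of a sequence $h_j\in G$ such that for each $n$
\begin{equation}\label{Eq.formal}
h_{j+1}=h_j\ \text{ on }M/\cm^nM\qquad\text{and}\qquad h_jz-w\in\cm^nM\qquad\text{for }j\gg0.
\end{equation}
(Remark \ref{Rem.completion} matches this with the description of the completed group in \cite{BK16}.)

\subsubsection{The Artin--Rees condition}
The passage from the orbit to the tangent space uses the following property:
\begin{equation}\label{Eq.AR}
\text{for each $j$ one has $M_q\sseteq\cm M_j$ for $q\gg0$.}
\end{equation}
For Noetherian $R$ it is automatic. Indeed, the Artin--Rees lemma gives $M_j\cap\cm^nM\sseteq\cm M_j$ for some $n$, and then \eqref{Eq.decreasing} applies. Over any $R$ it holds for the filtrations $M_j=J^jM$ with $J\sseteq\cm$. In \cite[\S6.1]{BK16} it is used as a consequence of \eqref{Eq.decreasing} over every ring. That implication fails in general, and part 2 of the theorem is false without \eqref{Eq.AR}, see Example \ref{Ex.flat}. We therefore list the condition explicitly.

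\subsection{The linearization theorem}

\begin{Theorem}[{Belitskii--Kerner, \cite[Theorem 2.2 and Remark 6.1]{BK16}}]\label{Thm.Main}
Let $G$ be unipotent and of Lie type, and let $z\in M$.
\begin{enumerate}
\item[1.] Assume the relevant approximation property. If $M_i\sseteq T_{(Gz,z)}$, then $\{z\}+M_i\sseteq Gz$.
\item[2.] Assume that $T_{(Gz,z)}$, or just $T_{(Gz,z)}\cap M_N$ for some $N$, is an $R$-submodule of $M$. If $R$ is not Noetherian, assume \eqref{Eq.AR}. If $\{z\}+M_i\sseteq Gz$, then $M_i\sseteq T_{(Gz,z)}$.
\end{enumerate}
\end{Theorem}

The quotients $M/M_j$ may have infinite dimension, as happens for non-isolated singularities. In part 1 neither $T$ nor $Tz$ has to be an $R$-module.

\subsection{Relation to earlier work}

\subsubsection{}
Tangent space criteria for determinacy go back to Mather \cite{Mather} and Tougeron \cite{Tougeron}. Bruce, du Plessis and Wall \cite{BdPW} showed that such criteria become sharp for unipotent groups. The closest works are the following.
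\begin{itemize}
\item The proof in \cite{BK16} completes $M$, $G$ and $T$ along the filtration. It identifies $\ln(\widehat G)$ with the completed tangent space, using the polynomial equations and the Baker--Campbell--Hausdorff formula. It then studies the stabilizers of jets to get a jet-by-jet solution. Finally it passes to a second, $\cm$-adic, completion and applies Cohen's structure theorem and the Pfister--Popescu theorem \cite{PP}. This last step needs the completed group to be given by power series equations \cite[Corollary 5.3]{BK16}.
\item Boix, Greuel and Kerner \cite{BGK} treat $(T,G)$ as an abstract pair, in any characteristic, and so free the jet-by-jet step from the equations of $G$. We follow them in regarding $T$ as given data. To reach a formal solution they again use power series equations and strong approximation \cite[\S1.2]{BGK}.
\item For groups of left and right multiplications of matrices over $\k[\![x_1,\dots,x_p]\!]$, with the $\cm$-adic filtration, an elementary argument appears in \cite[Theorem 4.5 and \S4.2]{BK10}. One induction gives the jet-by-jet solutions. The sets of all such solutions are then identified with cosets of stabilizers, and their jets are shown to stabilize by a dimension count in the Lie algebras of these stabilizers. A second induction selects compatible jets. Zaitsev \cite{Zaitsev} uses a similar scheme with Nash groups.
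\end{itemize}

\subsubsection{}
Successive correction is classical. The idea of getting convergence from a descending chain of finite-dimensional spaces is that of Chevalley's lemma \cite{Chevalley} and of \cite{BK10}. The simplification here has two sources. First, the dimension count is made inside the vector space $Tz$, before any group element is chosen. The induction then converges by itself, and the whole step ``jet-by-jet equivalence implies formal equivalence'' disappears. Second, the identity \eqref{Eq.identity} replaces the study of stabilizers in both parts of the theorem.

\section{The group and its tangent space on the quotients}\label{Sec.Groups}

In this section and the next, $G$ is unipotent and of Lie type.

\subsection{Consequences of the definitions}

\begin{Lemma}\label{Lem.quotients}
1. One has $T\sseteq End^{(1)}$, and $G|_{M/M_q}=\exp(T|_{M/M_q})$ for each $q\ge1$.

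2. If $G$ is semilinear, then $T_n:=\{\xi\in T\mid \xi M\sseteq\cm^nM\}$ has finite codimension in $T$ for each $n\ge0$.
\end{Lemma}

\begin{proof}
1. The second condition of \eqref{Eq.Lie} for $q=1$ gives $T\sseteq End^{(1)}$. On $M/M_q$ the space $End^{(q)}$ acts as zero, so $\xi^q=(\one-g)^q=0$ there. Hence on this quotient \eqref{Eq.Lie} says that $-\ln g$ is induced by an element of $T$, and that $\exp\xi$ is induced by an element of $G$.

2. Semilinear automorphisms preserve $\cm^nM$. Choose $q$ with $M_q\sseteq\cm^nM$. On $M/M_q$ each $\xi\in T$ equals $\ln g$ for some $g\in G$, which is a polynomial in $g$. So $\xi$ preserves $\cm^nM$ as well, and $T_n$ is the kernel of a linear map $T\to End_\k(M/\cm^nM)$. The target is finite-dimensional, because $M$ is finitely generated and $R/\cm^n$, a quotient of $\widehat R$, is Artinian with residue field $\k$.
\end{proof}

\subsection{The exponential map preserves leading terms}

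\begin{Lemma}\label{Lem.leading}
Let $g\in G$ and $\xi\in T$ satisfy $g=\exp\xi$ on $M/M_{j+1}$. Then for $z\in M$ and $v\in M_j$:
\[
gz\equiv z+v\pmod{M_{j+1}}\qquad\Longleftrightarrow\qquad \xi z\equiv v\pmod{M_{j+1}}.
\]
\end{Lemma}

\begin{proof}
On $M/M_{j+1}$ the operator $\xi$ is nilpotent and kills $v$. Hence $U=\sum_{l\ge0}\xi^l/(l+1)!$ is invertible there and fixes $v$. As $g-\one=U\xi$, we get
\begin{equation}\label{Eq.identity}
gz-z-v=U(\xi z-v)\quad\text{in }M/M_{j+1},
\end{equation}
and the claim follows.
\end{proof}

\section{Proof of Theorem \ref{Thm.Main}}\label{Sec.Proof}

\subsection{From the tangent space to the orbit}\label{Sec.Part1}

\begin{proof}[Proof of part 1]
\emph{Step 1.} Fix $n$. The subspaces $T_nz+M_j$, for $j\ge i$, decrease with $j$ and lie between $T_nz$ and $Tz$. By Lemma \ref{Lem.quotients} the quotient $Tz/T_nz$ is finite-dimensional, so this chain stabilizes. Together with \eqref{Eq.decreasing} this gives, for $j\gg0$,
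\begin{equation}\label{Eq.small}
M_j\sseteq T_nz+M_{j+1}\sseteq\cm^nM.
\end{equation}
For $n=0$ these inclusions hold for every $j\ge i$, since $T_0=T$. For $j\ge i$ let $n_j$ be the largest $n\le j$ for which \eqref{Eq.small} holds. Then $n_j\to\infty$.

\emph{Step 2.} Let $w\in\{z\}+M_i$. Starting from $h_i=\one$, we construct $h_j\in G$ with $h_jz\equiv w\pmod{M_j}$. Given $h_j$, put $v=h_j^{-1}w-z\in M_j$. By \eqref{Eq.small} there is $\xi\in T_{n_j}$ with $\xi z\equiv v\pmod{M_{j+1}}$. By Lemma \ref{Lem.quotients} there is $g\in G$ equal to $\exp\xi$ on $M/M_{j+1}$. Put $h_{j+1}=h_jg$. Lemma \ref{Lem.leading} gives
\[
h_{j+1}z\equiv h_j(z+v)=w\pmod{M_{j+1}}.
\]
Moreover, $M/\cm^{n_j}M$ is a quotient of $M/M_{j+1}$ on which $\xi$ vanishes, so $h_{j+1}=h_j$ on $M/\cm^{n_j}M$. As $n_j\to\infty$ and $M_j\sseteq\cm^{n_j}M$, the sequence $h_j$ satisfies \eqref{Eq.formal}. So $gz=w$ has a formal solution, and the approximation hypothesis gives $w\in Gz$.
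\end{proof}

\subsection{From the orbit to the tangent space}

\begin{proof}[Proof of part 2]
Let $v\in M_j$ with $j\ge i$. Write $z+v=gz$, and choose $\xi\in T$ with $g=\exp\xi$ on $M/M_{j+1}$. Lemma \ref{Lem.leading} gives $v\in Tz+M_{j+1}$. By iteration,
\[
M_j\sseteq Tz+M_q\qquad\text{for all }q\ge j\ge i.
\]
Increasing $N$ keeps $Tz\cap M_N$ a submodule, so we may assume $N\ge i$. By \eqref{Eq.AR} there is $q\ge N$ with $M_q\sseteq\cm M_N$. Then $M_N=(Tz\cap M_N)+\cm M_N$, and Nakayama's lemma gives $M_N\sseteq Tz$. Hence $M_i\sseteq Tz+M_N=Tz$.
\end{proof}

\subsection{Remarks}

\begin{Remark}
The approximation hypothesis enters only in the last sentence of \S\ref{Sec.Part1}. It holds trivially when $M$ and $G$ are $\cm$-adically complete. In that case part 1 is proved by linear algebra alone.
\end{Remark}

\begin{Remark}
The assumptions on $\widehat R$ and on the residue field serve only to obtain \eqref{Eq.small}. They can be omitted if $\cm T\sseteq T$ and \eqref{Eq.AR} holds, because then $M_j\sseteq\cm^nM_i\sseteq T_nz$ for $j\gg0$.
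\end{Remark}

\begin{Remark}\label{Rem.completion}
In \cite[\S3.2]{BK16} the completion of $G$ for the filtration $\{\cm^lM\}$ is taken along the subgroups
\[
G_n=\{g\in G\mid (g-\one)\cm^lM\sseteq\cm^{l+n}M\text{ for all }l\},
\]
while \eqref{Eq.formal} uses the kernels of the actions on $M/\cm^nM$. For semilinear $G$ the two completions agree. Clearly $G_n$ acts trivially on $M/\cm^nM$. Conversely, let $g$ act trivially on $M/\cm^{n+1}M$. The identity
\[
(g-\one)(au)=a(g-\one)u+(\phi(a)-a)gu
\]
first gives $(\phi(a)-a)M\sseteq\cm^{n+1}M$ for all $a\in R$. Applied to $a\in\cm$ and $u\in\cm^lM$, it then gives $g\in G_n$ by induction on $l$.
\end{Remark}

\section{The Artin--Rees condition cannot be omitted}\label{Sec.Example}

Conditions \eqref{Eq.Lie} do not see operators with values in $M_\infty=\bigcap_jM_j$, as these belong to every $End^{(q)}$. We use this to construct an action that satisfies all the assumptions listed in \cite[Theorem 2.2]{BK16} for part 2, but not the conclusion.

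\begin{Example}\label{Ex.flat}
Let $R=C^\infty(\R,0)$ and $\tau=e^{-1/x^2}$. Put $M=R\oplus R$ and $M_j=\cm^j\oplus\tau R$ for $j\ge1$. These submodules are finitely generated, and $M_j\sseteq\cm^jM$. Put
\[
z=(1,0),\qquad t=(0,\tau),\qquad L=\cm\oplus\tau\cm,\qquad e_a=(0,xe^{ax}\tau)\quad(a\in\R).
\]
Then $M_1=L\oplus\R t$, the elements $e_a\in L$ are linearly independent, and $t,e_a\in M_\infty$. Extend $\{e_a\}$ to a Hamel basis of $L$, add $t$ and $z$, and extend to a Hamel basis of $M$. Let $\ell$ denote the $t$-coordinate.

For $v\in M_1$ define $g_v\in GL^{(1)}$ by $z\mapsto z+v$ and $e_a\mapsto e_{a+\ell(v)}$, with the other basis vectors fixed. As $g_ug_v=g_{u+g_uv}$, these maps form a unipotent group $G$, and $Gz=\{z\}+M_1$. Let $\xi_v$ send $z$ to $v$ and the other basis vectors to $0$.

\emph{The equations.} Impose on $g\in GL_\R(M)$ the linear conditions that $gz-z\in M_1$, that $ge_a=\sum_bc_{ab}e_b$ for some numbers $c_{ab}$, and that $g$ fixes the other basis vectors. Add the equations
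\[
c_{ab}^2=c_{ab},\qquad c_{ab}\cdot\big(\ell(gz)+a-b\big)=0\qquad(a,b\in\R).
\]
They force $ge_a\in\{0,e_{a+\ell(gz)}\}$, and invertibility excludes $0$. So they define $G$, which is thus $\R$-polynomially-defined.

\emph{The tangent space.} Linearize these equations at $\one$. The first family shows that a tangent vector $\xi$ kills every $e_a$. The second, for $a=b$, gives $\ell(\xi z)=0$. Conversely, $G$ contains the line $\one+\R\xi_v$ for each $v\in L$. Hence $T=\{\xi_v\mid v\in L\}$.

\emph{The Lie type.} For $v\in L$ one has $\xi_v^2=0$ and $\one+\xi_v=g_v$. For any $v\in M_1$ one has $g_v=\one+\xi_{v-\ell(v)t}$ on $M/M_\infty$. This gives \eqref{Eq.Lie}. The completion of $G$ along $M_\bullet$ is $\{\one+\xi_v\mid v\in\widehat{M_1}\}$. It is defined by linear equations and $\xi_v^2=0$, so it is of Lie type as well.

Thus $T_{(Gz,z)}=L$ is an $R$-submodule and $\{z\}+M_1\sseteq Gz$, but $t\in M_1\setminus T_{(Gz,z)}$.
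\end{Example}

\end{document}
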